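\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title[Sign patterns of real powers of finite products]{Sign patterns of real powers of finite products: the Borwein problem for every modulus}
\author{Claude}
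\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch=2em
\begin{abstract}
The Borwein conjectures concern the signs of the coefficients of $\big((q;q)_{kn}/(q^k;q^k)_n\big)^\delta$. These signs have been determined for a few integer exponents at $k=3$ and $k=5$. We study them, as $n\to\infty$, for every modulus $k\ge2$ and every real $\delta>0$, and find a sharp threshold.
\begin{itemize}[leftmargin=1.5em]
\item For $k\le14$, one asymptotic formula holds uniformly up to the central coefficient. In the bulk, each residue class modulo $k$ has a bounded number of sign changes, located by the zeros of an explicit function.
\item For $k\ge15$ there is no periodic sign pattern, whatever the exponent: every arithmetic progression contains $\gg n$ sign changes.
\item The modulus $4$ and modulus $7$ conjectures of Wang and Krattenthaler, and each case of the conjecture of Ismail, Kim and Stanton, hold for all sufficiently large $n$.
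\end{itemize}
The main tool is a minor-arc estimate that is uniform in the radius. It reduces the competition between all roots of unity to one inequality for the dilogarithm.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $k\ge2$, a real number $\delta>0$, and a non-empty set $S\subseteq\{1,\dots,k-1\}$ with $S=k-S$. Put $N=kn$ and
\[
P(q)=\prod_{a\in S}(q^a;q^k)_n,\qquad P(q)^\delta=\sum_{m\ge0}c(m)q^m,\qquad D=\deg P=\tfrac12|S|kn^2 .
\]
The \emph{first half} is the range $0\le m\le\delta D/2$. For integer $\delta$ it determines all coefficients, because
\begin{equation}\label{eq:sym}
c(\delta D-m)=(-1)^{\delta|S|n}c(m).
\end{equation}
The choice $S=\{1,\dots,k-1\}$ gives the finite Borwein product $P_{k,n}=(q;q)_{kn}/(q^k;q^k)_n$. Its limit is $G_k=(q;q)_\infty/(q^k;q^k)_\infty$. We write $G_k^\delta=\sum g(m)q^m$, so that $c(m)=g(m)$ for $m\le N$.

Borwein's three conjectures \cite{An} assert the pattern $+-\cdots-$ of period $k$ for $P_{k,n}^\delta$ when $(k,\delta)=(3,1)$, $(3,2)$, $(5,1)$. They were proved by Wang \cite{CW}, Wang and Krattenthaler \cite{WK}, and Ma \cite{Ma}, who also settled $(3,3)$. For $k=3$, $\delta=4,\dots,8$ and for $k=5$, $\delta=2,3$, some residue classes change sign; this was conjectured in \cite{BD} and proved by Jiang \cite{J3,J5}. The following conjectures, discussed in \cite[\S11]{WK}, involve other moduli.

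\begin{conjecture}[Ismail, Kim and Stanton \cite{IKS}]\label{conj:IKS}
Let $k$ be odd, $1\le a<k/2$ and $\gcd(a,k)=1$. The coefficient of $q^m$ in $(q^a,q^{k-a};q^k)_n$ has the sign $(-1)^j$, where $m\equiv aj\pmod k$ and $|j|<k/2$.
\end{conjecture}

\begin{conjecture}[\cite{WK}]\label{conj:4}
For $\delta\in\{1,2,3\}$ the first half of $P_{4,n}^\delta$ has the pattern $+--+$, apart from a sporadic exception for small $n$.
\end{conjecture}

\begin{conjecture}[{\cite[Conj.~11.5]{WK}}]\label{conj:7}
The coefficients of $P_{7,n}$ satisfy $c(m)\ge0$ for $m\equiv0$ and $c(m)\le0$ for $m\equiv1,3,4,6\pmod7$. For $m\equiv5$ they are $\ge0$ up to $m=21\alpha(n)n^2$ and $\le0$ afterwards, where $\alpha(n)$ stabilises near $0.302$.
\end{conjecture}

Zero counts as either sign in a pattern. A \emph{sign change} is a pair of consecutive non-zero terms of opposite signs.

\subsection*{Results}
In Theorems~\ref{thm:law}--\ref{thm:15} and Corollary~\ref{cor:primes} we take $P=P_{k,n}$. With $\zeta=\e^{2\pi i/k}$ and principal powers, define
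\begin{align}
V(t)&=\int_0^1\log\big(1+\e^{-tu}+\dots+\e^{-(k-1)tu}\big)\,du,\notag\\
A_r(x)&=\sum_{\substack{h\bmod k\\ \gcd(h,k)=1}}\zeta^{-hr}\prod_{a=1}^{k-1}\Big(\frac{1-\zeta^{ha}x}{1-\zeta^{ha}}\Big)^{\delta(a/k-1/2)}\qquad(0\le x\le1).\label{eq:A}
\end{align}
The \emph{amplitude} $A_r$ is real and analytic. For $0<m\le\delta D/2$ define $t=t(m)\ge0$ and $\cM(m)>0$ by
\begin{equation}\label{eq:saddle}
m=-\delta kn^2\,V'(t),\qquad \cM(m)=\frac{\exp\big(\delta nV(t)+mt/N\big)}{N\sqrt{2\pi\delta nV''(t)}} .
\end{equation}

\begin{theorem}\label{thm:law}
Let $k\le14$. Uniformly in $n\ge1$ and $1\le m\le\delta D/2$ with $m\equiv r\pmod k$,
\[
c(m)=\cM(m)\big(A_r(\e^{-t(m)})+O(m^{-1/4})\big).
\]
For $k\ge15$ the same formula holds for $1\le m\le\eps_k\delta D$, with some $\eps_k>0$.
\end{theorem}

\begin{theorem}\label{thm:signs}
Let $k\le14$. The function $A_r$ has finitely many zeros in $[0,1]$. Let $x_i$ be those in $(0,1]$, with multiplicities $\nu_i$, and put $\mu_i=-\delta kV'(-\log x_i)$. There is $m_0$ such that, for all small $\eps>0$ and all $n\ge n_0(\eps)$, the following hold for the indices $m\equiv r\pmod k$ of the first half.
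\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item If $m\ge\eps n^2$ and $|m-\mu_in^2|\ge\eps n^2$ for all $i$, then $c(m)A_r(\e^{-t(m)})>0$.
\item The window $|m-\mu_in^2|\le\eps n^2$ contains at most $\nu_i$ sign changes. It contains exactly one if $\nu_i=1$ and $x_i<1$.
\item If $A_r(0)\ne0$, then $c(m)A_r(0)>0$ for $m_0\le m\le\eps n^2$. The hypothesis holds for every $r$ unless $\delta$ lies in a discrete set.
\item If $g$ vanishes on the class $r$ and $A_r'(0)\ne0$, then $c(m)A_r'(0)>0$ for $N+m_0\le m\le\eps n^2$.
\end{enumerate}
In cases (c) and (d), the number of sign changes of the class in the whole first half is therefore bounded independently of $n$.
\end{theorem}

\begin{theorem}\label{thm:15}
Let $k\ge15$ and $\delta>0$. For every fixed arithmetic progression and all large $n$, the $c(m)$ with $m$ in that progression and $\delta D/4\le m\le\delta D/2$ have $\gg n$ sign changes.
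\end{theorem}

\begin{corollary}\label{cor:primes}
Let $k$ be prime. Say that $\delta$ is a \emph{Borwein exponent} if, for some $m_0$ and all $n$, the pattern $+-\cdots-$ holds for $m_0\le m\le\delta D/2$. Borwein exponents exist if and only if $k\le13$. For $k=3$ every $\delta\in(0,3)$ is one. More generally, if $k=3$, $\delta\notin3+6\Z$ and $n$ is large, the three classes together have exactly $\lfloor(\delta+3)/6\rfloor$ sign changes in $m_0\le m\le\delta D/2$.
\end{corollary}

\begin{theorem}\label{thm:conj}
Conjecture~\ref{conj:IKS} (for each pair $a,k$) and Conjectures~\ref{conj:4} and~\ref{conj:7} hold for all sufficiently large $n$. In Conjecture~\ref{conj:7}, $\alpha(n)\to-V'(-\log x_*)/3\approx0.302$, where $x_*\approx0.609$ is the only zero of $A_5$ in $[0,1]$.
\end{theorem}

We have not computed the thresholds in $n$, so these three conjectures are not settled here for small $n$. For a class with $A_r(0)=0$ that is not covered by (d), we have only Theorem~\ref{thm:law} in the range $m=o(n^2)$.

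\subsection*{The mechanism}
\begin{itemize}[leftmargin=2em]
\item \emph{Two peaks compete.} At a primitive $k$th root of unity, $P_{k,n}$ equals $k^n$. Close to $q=1$ it has a peak of size about $\e^{(k-1)Kn}$, where $K=0.19861\ldots$ is Sudler's constant. The first is higher exactly when $k\le14$. We show that it then stays higher on every smaller circle.
\item \emph{The phases drift.} As $m$ crosses the first half, $x=\e^{-t}$ moves from $0$ to $1$. In terms of Dedekind sums,
\begin{equation}\label{eq:ends}
A_r(0)=\sum_h\e^{-\pi i\delta s(h,k)}\zeta^{-hr},\qquad A_r(1)=\sum_h\zeta^{-hr}.
\end{equation}
So $A_r$ joins the leading circle-method amplitude of $G_k^\delta$ to a Ramanujan sum. A class must change sign when these two numbers have opposite signs.
\end{itemize}

\subsection*{Organisation}
\begin{itemize}[leftmargin=2em]
\item \S\ref{sec:pot} identifies the dominant roots of unity, and \S\ref{sec:minor} bounds the minor arcs.
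\item \S\S\ref{sec:major}--\ref{sec:zeros} prove Theorems~\ref{thm:law} and~\ref{thm:signs}.
\item \S\ref{sec:15} proves Theorem~\ref{thm:15} and Corollary~\ref{cor:primes}.
\item \S\ref{sec:conj} proves Theorem~\ref{thm:conj}, and \S\ref{sec:comp} lists the numerical inputs.
\end{itemize}

\subsection*{Relation to earlier work}
For infinite products, see Schlosser and Zhou \cite{SZ}, L.~Wang \cite{LW} and Padhi \cite{Pa}. The last paper shows how a pattern can fail when a leading amplitude vanishes; our sign changes are a counterpart for finite products.

The saddle point approach to Borwein's problem is due to \cite{CW,WK}. The papers \cite{CW,WK,Ma,J3,J5} treat individual pairs $(k,\delta)$, for all $n$, by estimates and machine computations specific to those pairs. The functions $V$ and $A_r$ occur in \cite{Ma} for $(k,\delta)=(5,1)$. Ma also handles cancelling classes by moving the saddle point from $m$ to $m-N$ and using the eta transformation, and \S\ref{sec:zeros} follows that idea. Borwein \cite{Bo} found that the maximum of $|P_{p,n}|$ on the unit circle behaves differently for primes $p\le13$ and $p>15$. The peak near $q=1$ goes back to Sudler \cite{Su} and Wright \cite{Wr}. What we add is the comparison of all peaks at all radii, and the resulting description of the signs for general $(k,\delta)$. It includes the larger exponents at $k=3,5$ asked about in \cite[\S3]{BD}.

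\section{Potentials and dominant roots}\label{sec:pot}
We write $z=t+iy$ and $\lambda=n/(1+t)$. The logarithm of a product of factors $1-w$ means the sum of their principal logarithms. Implied constants may depend on $k,S,\delta$, and $\kappa$ denotes a positive constant that may change from line to line.

For $\xi^k=1$ and $t>0$ put $W_\xi(w)=\prod_{a\in S}(1-\xi^aw)$, $\widehat S(\xi)=\sum_{a\in S}\xi^a$ and
\begin{equation}\label{eq:Vxi}
V_\xi(z)=\int_0^1\log W_\xi(\e^{-zu})\,du=-\sum_{s\ge1}\widehat S(\xi^s)\,\frac{1-\e^{-sz}}{s^2z}.
\end{equation}
We call a non-empty set $\Xi$ of $k$th roots of unity \emph{dominant on $[t_0,\infty)$} if it has two properties.
\begin{enumerate}[label=(D\arabic*),leftmargin=3em]
\item All $\xi\in\Xi$ give the same polynomial $W_\xi=W$, which has non-negative coefficients and $W'(0)>0$. We then write $V$ for $V_\xi$.
\item For every other $k$th root $\xi$, every real $y$ and every positive $t\ge t_0$, we have $\Rea V_\xi(t+iy)\le V(t)-\kappa/(1+t)$.
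\end{enumerate}
Since $W_{\bar\xi}=W_\xi$, a dominant set is closed under conjugation.

\subsection{An inequality for the dilogarithm}
Put $Z=\pi^2/6$, $L(t)=\Li(\e^{-t})$ and
\[
F(z)=\int_0^1\log(1-\e^{-zu})\,du=\frac{\Li(\e^{-z})-Z}z,\qquad H(t)=\sup_y\Rea F(t+iy).
\]

\begin{lemma}\label{lem:H}
$H$ is convex and non-increasing on $[0,\infty)$, and $H(t)\le L(t)^2/(4Zt)$ for $t>0$. The function $f(y)=\Rea F(iy)$ attains its maximum only at two points $\pm y_0$. They satisfy $\pi<y_0<2\pi$ and $f''(y_0)<0$.
\end{lemma}
\begin{proof}
The function $\e^F$ is continuous and bounded on $\Rea z\ge0$, holomorphic inside, and tends to $1$ at infinity. By the three lines theorem $H$ is convex. Being bounded, it is non-increasing. The upper bound follows by maximising over $|z|$ in $\Rea F(z)\le L(t)/|z|-Zt/|z|^2$.

Next, $yf(y)=\int_0^y\log|2\sin(v/2)|\,dv$ is $2\pi$-periodic, non-positive on $[0,\pi]$ and positive on $(\pi,2\pi)$. So the maximum of the even function $f$ over $y>0$ is attained only in $(\pi,2\pi)$. There $(y^2f')'=\frac y2\cot\frac y2<0$, which gives uniqueness and $f''(y_0)<0$.
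\end{proof}

The maximum is Sudler's constant $K=H(0)=0.19861\ldots$ \cite{Su,Wr}.

\begin{lemma}\label{lem:key}
For $2\le j\le14$ and all $t>0$,
\[
F(jt)-F(t)-(j-1)H(t)\ge\frac\kappa{1+t}.
\]
For each $j\ge15$ the same holds for all sufficiently large $t$.
\end{lemma}
\begin{proof}
As $t\to\infty$ we have $t(F(jt)-F(t))\to Z(1-1/j)$ and $tH(t)\to0$. This proves the second claim. Since $F$ is concave on $(0,\infty)$, the quotient $(F(jt)-F(t))/(j-1)$ decreases in $j$. So it suffices to treat $j=14$. Put $U(t)=F(14t)-F(t)$, a decreasing function.

\emph{Step 1: $H(\frac12)\le\frac1{10}$.} Let $x=\e^{-1/2}$, $y\ge0$ and $\Li(x\e^{-iy})=a+ib$. We must show
\begin{equation}\label{eq:half}
\tfrac a2+by\le\tfrac1{10}y^2+\tfrac1{40}+\tfrac Z2 .
\end{equation}
We have $b=-\int_0^x\Arg(1-\rho\e^{-iy})\,d\rho/\rho$. For $y\le\pi$ this gives $b\le0$, and \eqref{eq:half} follows from $a<Z$. For $y\ge\pi$ we use
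\[
b\le\int_0^x\arcsin\rho\,\frac{d\rho}\rho<0.621,\qquad a\le x\cos y+L(\tfrac12)-x<x\cos y+0.132 .
\]
With $v=y-3\pi/2$, the right side of \eqref{eq:half} exceeds the left by at least
\[
\tfrac1{10}v^2+\tfrac x2(v-\sin v)+\beta v+0.07,\qquad \beta=0.3\pi-0.621-\tfrac x2\in(0,0.02).
\]
This is positive for $v\ge0$. For $-\pi/2\le v<0$ it is positive because $\frac x2|v-\sin v|\le\frac x{12}|v|^3<\frac1{10}v^2$ and $\beta|v|<0.07$.

\emph{Step 2: $t\le\frac12$.} By convexity, $H(t)\le0.1987(1-2t)+0.2t$. The product formula for $\sinh$ gives $\frac{v^2}6-\frac{v^4}{180}\le\log\frac{\sinh v}v\le\frac{v^2}6$. Hence
\[
\frac{t^2}{72}-\frac{t^4}{14400}\le F(t)-\log t+1+\frac t4\le\frac{t^2}{72}\qquad(t>0),
\]
and therefore
\[
U(t)-13H(t)\ge0.055-0.684\,t+2.708\,t^2-2.668\,t^4 .
\]
For $t\le0.4$ the right side is at least $0.055-0.684t+2.28t^2$, which has negative discriminant. For $0.4\le t\le0.5$ it is at least $0.055+t(2.04t-0.684)>0.055$.

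\emph{Step 3: $t\ge\frac12$.} For $t\ge0.6$ we have $L(t)<0.652$. So $tU(t)\ge\frac{13}{14}Z-L(t)>0.875$, while $13tH(t)<0.84$ by Lemma~\ref{lem:H}. For $0.5\le t\le0.6$ we have $U(t)\ge U(0.6)>1.45$, while $13H(t)\le1.3$.
\end{proof}

\subsection{The two families}
\begin{proposition}\label{prop:dom}
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item For $P_{k,n}$ the primitive $k$th roots of unity are dominant on $[0,\infty)$ if $k\le14$, and on some $[t_k,\infty)$ for every $k$.
\item For $S=\{a,k-a\}$ as in Conjecture~\ref{conj:IKS}, the two roots with $\xi^a=-\e^{\pm i\pi/k}$ are dominant on $[0,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $\xi$ has order $d$, then $W_\xi=(1-w^d)^{k/d}/(1-w)$ and $V_\xi(z)=\frac kdF(dz)-F(z)$. For $d=k$ this gives $W=1+w+\dots+w^{k-1}$ and $V(t)=F(kt)-F(t)$. Since $(1-w^d)/(1-w)$ has non-negative coefficients,
\begin{equation}\label{eq:orderd}
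\Rea V_\xi(t+iy)\le F(dt)-F(t)+\Big(\frac kd-1\Big)H(dt).
\end{equation}
For $d<k$ apply Lemma~\ref{lem:key} with $j=k/d$ at the point $dt$.

(b) Here $W_\xi=1-2\gamma w+w^2$ with $\gamma=\Rea\xi^a$, and $W=1+2\gamma_0w+w^2$ with $\gamma_0=\cos(\pi/k)\ge\frac12$. Put $\rho=\e^{-tu}$ and $\omega=\rho/(1+\rho^2)\le\frac12$, so that $\int_0^1\omega\,du\gg1/(1+t)$. If $-\gamma_0<\gamma\le0$, then (D2) follows from $|W_\xi(\e^{-zu})|\le1+2|\gamma|\rho+\rho^2$.

Let $\gamma>0$. The inequality of the means, applied to the two factors of $W_\xi$, gives $|W_\xi(\e^{-zu})|\le1+\rho^2-2\gamma\rho\cos yu$. Hence
\[
\log|W_\xi(\e^{-zu})|\le\log(1+\rho^2)-2\gamma\omega\cos yu,\qquad \log W(\rho)\ge\log(1+\rho^2)+2\omega\log\tfrac32 .
\]
The weight $\omega$ decreases in $u$, and $\int_0^v(\pi^{-1}+\cos yu)\,du\ge0$ for all $v\ge0$. Integration by parts gives $-\int_0^1\omega\cos yu\,du\le\pi^{-1}\int_0^1\omega\,du$. Now (D2) follows from $\log\frac32>\pi^{-1}$.
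\end{proof}

\subsection{The dominant potential}
Let $\Xi$ be dominant and $\xi\in\Xi$. Since $W(1)\ne0$, we have $\xi^a\ne1$ for $a\in S$. For small $\eta>0$ the functions $f_a(v)=\log(1-\xi^a\e^{-v})$ are therefore holomorphic near the star-shaped set
\[
\Omega=\bigcup_{t\ge0}\{z:|z-t|\le2\eta(1+t)\}.
\]
On $\Omega$ they and their derivatives are $O(\e^{-\Rea v})$. On $[0,\infty)$ the function $\log W(\e^{-v})=\sum_af_a(v)$ is positive, with negative first and positive second derivative, by (D1). It follows that
\begin{equation}\label{eq:Vder}
V^{(j)}(z)\ll_j(1+|z|)^{-j-1}\ \ (z\in\Omega),\qquad(-1)^jV^{(j)}(t)\asymp(1+t)^{-j-1}\ \ (t\ge0,\ j\le2).
\end{equation}
Pairing $a$ with $k-a$ gives $V'(0)=-|S|/4$. So \eqref{eq:saddle} defines $t(m)$ for every dominant set, with $t(\delta D/2)=0$. At $t=t(m)$ we have
\begin{equation}\label{eq:scale}
\lambda\asymp\sqrt m,\qquad N\sqrt{nV''(t)}\asymp\lambda^{3/2}.
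\end{equation}
Finally, $W(\rho)^2-|W(\rho\e^{i\theta})|^2\ge2W'(0)\rho(1-\cos\theta)$. Hence
\begin{equation}\label{eq:gap}
V(t)-\Rea V(t+iy)\gg\int_0^{1/(1+t)}(1-\cos yu)\,du\gg_\eta\frac1{1+t}\qquad\big(t>0,\ |y|\ge\tfrac\eta2(1+t)\big).
\end{equation}

\section{The minor arcs}\label{sec:minor}
The first lemma needs no dominance hypothesis.

\begin{lemma}\label{lem:approx}
Let $\eps>0$, $t\ge\eps$, $|q|=\e^{-t/N}$ and $\lambda\ge\lambda_0(\eps)$. Then either $\log|P(q)|\le\eps\lambda$, or $q=\xi\e^{-z/N}$ with $\Rea z=t$, where $\xi^k$ is a root of unity of some order $l$, and
\[
\log|P(q)|\le\frac nl\Rea V_{\xi^l}(lz)+\eps\lambda .
\]
\end{lemma}
\begin{proof}
We have $\log P(q)=-\sum_{s\ge1}\Sigma_s/s$, where
\[
\Sigma_s=\frac{1-q^{Ns}}{1-q^{ks}}\sum_{a\in S}q^{as},\qquad|\Sigma_s|\le\sum_{j\ge1}|q|^{js}\le\frac N{st}.
\]
Since $N/t\ll_\eps\lambda$, we can choose $s_0=s_0(\eps)$ with $2N/(s_0t)\le\eps\lambda/3$. The terms $s>s_0$ then contribute at most $\eps\lambda/3$. Choose $Y=Y(\eps)$ with $2ks_0/Y\le\eps/3$. If $|1-q^{ks}|\ge Y/\lambda$ for all $s\le s_0$, the first alternative holds.

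Otherwise $q=\xi\e^{-z/N}$, where $\xi^k$ has order $l\le s_0$ and $|z|/N\ll_\eps1/\lambda$. Let $s\le s_0$. If $l\nmid s$, then $\Sigma_s=O_\eps(1)$. If $l\mid s$, then $q^{Ns}=\e^{-sz}$ and $q^{ks}=\e^{-sz/n}$, so
\[
\Sigma_s=n\,\widehat S(\xi^s)\,\frac{1-\e^{-sz}}{sz}+O_\eps(1).
\]
By \eqref{eq:Vxi}, $\frac nlV_{\xi^l}(lz)=-n\sum_{l\mid s}\widehat S(\xi^s)(1-\e^{-sz})/(s^2z)$. Here too the terms $s>s_0$ contribute at most $\eps\lambda/3$. For large $\lambda$ the errors $O_\eps(1)$ total less than $\eps\lambda/3$.
\end{proof}

Circles with $t<\eps$ are reached by a radial shift. For $|w|\le1$ and $0<\rho\le1$ we have $|1-\rho w|^2-\rho|1-w|^2=(1-\rho)(1-\rho|w|^2)\ge0$. Applying this to each factor gives
\begin{equation}\label{eq:shift}
\log|P(\e^{-t/N+i\theta})|\le\log|P(\e^{-\eps/N+i\theta})|+\eps N\qquad(0\le t\le\eps).
\end{equation}

The \emph{major arcs} consist of the points $\xi\e^{-(t+iy)/N}$ with $\xi\in\Xi$ and $|y|\le\eta(1+t)$. The rest of the circle $|q|=\e^{-t/N}$ forms the \emph{minor arcs}.

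\begin{proposition}\label{prop:minor}
Let $\Xi$ be dominant on $[t_0,\infty)$. For $t\ge t_0$ and large $\lambda$, on the minor arcs,
\[
\log|P(q)|\le nV(t)-\kappa\lambda .
\]
\end{proposition}
\begin{proof}
First let $t\ge\eps$, and exclude only the arcs $|y|\le\frac\eta2(1+t)$. Apply Lemma~\ref{lem:approx}. There are four cases.
\begin{itemize}[leftmargin=2em]
\item In the first alternative use $nV(t)\gg\lambda$.
\item If $l\ge2$, then $\frac1l\Rea V_{\xi^l}(lz)\le\frac1lV(lt)\le\frac12V(t)$.
\item If $l=1$ and $\xi\notin\Xi$, use (D2).
\item If $l=1$ and $\xi\in\Xi$, use \eqref{eq:gap}.
\end{itemize}
In each case $\log|P(q)|\le nV(t)-\kappa_1\lambda+\eps\lambda$, with $\kappa_1>0$ independent of $\eps$. For $t<\eps\le1$ combine this with \eqref{eq:shift} and $V(\eps)\le V(t)$. The result follows on fixing $\eps$ small in terms of $\kappa_1$ and $k$.
\end{proof}

\section{The major arcs: proofs of Theorems~\ref{thm:law} and~\ref{thm:signs}(a)--(c)}\label{sec:major}
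For any dominant set define
\[
i\psi_\xi(x)=\sum_{a\in S}\Big(\frac ak-\frac12\Big)\big(\log(1-\xi^ax)-\log(1-\xi^a)\big),\qquad A_r(x)=\sum_{\xi\in\Xi}\xi^{-r}\e^{i\delta\psi_\xi(x)} .
\]
On $[0,1]$ the function $\psi_\xi$ is real and $\psi_{\bar\xi}=-\psi_\xi$, so $A_r$ is real. For $P_{k,n}$ this is \eqref{eq:A}. The identity $\Arg(1-\e^{2\pi i\theta})=\pi(\theta-\frac12)$ for $0<\theta<1$ gives $\psi_{\zeta^h}(0)=-\pi s(h,k)$, and hence \eqref{eq:ends}.

\begin{lemma}\label{lem:EM}
For $\xi\in\Xi$, $t\ge0$ and $|z-t|\le2\eta(1+t)$,
\[
\log P(\xi\e^{-z/N})=nV(z)+i\psi_\xi(\e^{-z})+O(1/\lambda).
\]
\end{lemma}
\begin{proof}
The left side is $\sum_{a\in S}\sum_{j=0}^{n-1}f_a\big((j+a/k)z/n\big)$. For a $C^2$ function $\phi$ on $[0,1]$ and $0\le\theta\le1$,
\begin{equation}\label{eq:EM}
\phi(\theta)=\int_0^1\phi+(\theta-\tfrac12)\big(\phi(1)-\phi(0)\big)+O\Big(\int_0^1|\phi''|\Big).
\end{equation}
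Apply this to $\phi(u)=f_a((j+u)z/n)$ with $\theta=a/k$, and sum. The total error is $\ll\frac{|z|}n\sum_a\int_0^z|f_a''(v)|\,|dv|\ll1/\lambda$.
\end{proof}

\subsection{The saddle point integral}
Put $\Phi(t,y)=V(t+iy)-V(t)-iyV'(t)$. For a function $b$ define
\[
\cL_t[b]=\sqrt{\frac{\delta nV''(t)}{2\pi}}\int_{|y|\le\eta(1+t)}\e^{\delta n\Phi(t,y)}\,b(t+iy)\,dy .
\]
Substitute $v=y\sqrt{\delta nV''(t)}$. By \eqref{eq:Vder}, $|y|/(1+t)\asymp|v|\lambda^{-1/2}$ and $\delta n\Phi=-v^2/2+O(|v|^3\lambda^{-1/2})$. We fix $\eta$ so small that the error term is at most $v^2/4$ on the whole range. Then, for bounded $b_0$,
\begin{equation}\label{eq:laplace}
b(t+iy)=b_0+O\Big(\beta+\frac{|y|}{1+t}\Big)\quad\Longrightarrow\quad\cL_t[b]=b_0+O(\beta+\lambda^{-1/2}).
\end{equation}
Now put
\[
\cB_n(z)=\e^{-\delta nV(z)}\sum_{\xi\in\Xi}\xi^{-r}P(\xi\e^{-z/N})^\delta,\qquad\cA_n(t)=\cL_t[\cB_n].
\]
By conjugation symmetry, $\cA_n(t)$ is real for real $t$.

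\begin{proposition}\label{prop:main}
Let $\Xi$ be dominant on $[t_0,\infty)$. Let $m\equiv r\pmod k$ be large, with $t=t(m)\ge t_0$. Then
\[
\frac{c(m)}{\cM(m)}=\cA_n(t)+O(\e^{-\kappa\lambda}),\qquad\cA_n(t)=A_r(\e^{-t})+O(\lambda^{-1/2}).
\]
Moreover $\int|P(q)|^\delta|q|^{-m}\,d\arg q\ll\cM(m)$ on the circle $|q|=\e^{-t/N}$.
\end{proposition}
\begin{proof}
Apply Cauchy's formula on this circle. This is legitimate also for $t=0$, since $P^\delta$ is continuous on the closed disc. On a major arc, $q^{-m}=\xi^{-r}\e^{mz/N}$, and $m/N=-\delta nV'(t)$. So the major arcs contribute exactly $\cM(m)\cA_n(t)$. By Proposition~\ref{prop:minor} and \eqref{eq:scale}, the minor arcs contribute $O(\cM(m)\lambda^{3/2}\e^{-\kappa\lambda})$.

By Lemma~\ref{lem:EM}, $\cB_n(z)=A_r(\e^{-z})+O(1/\lambda)$. Also $A_r(\e^{-z})=A_r(\e^{-t})+O(|y|\e^{-t})$. Hence \eqref{eq:laplace} gives the second formula. The same estimates with absolute values give the last claim.
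\end{proof}

Theorem~\ref{thm:law} follows from Propositions~\ref{prop:dom}(a) and~\ref{prop:main} and from \eqref{eq:scale}. For bounded $m$ it is trivial, since then $c(m)=O(1)$ and $\cM(m)\gg1$.

\subsection{Zeros of the amplitude}
Take $P=P_{k,n}$. The terms of \eqref{eq:A} are holomorphic in $|x|<1$. As $x\to\zeta^{-1}$ radially, the term $h$ has modulus $\asymp|1-\zeta x|^{\delta(a/k-1/2)}$, where $ha\equiv1\pmod k$. So the term $h=1$ dominates all the others, and $A_r\not\equiv0$. Being holomorphic near $[0,1]$, $A_r$ has finitely many zeros there.

By the Cauchy--Schwarz inequality, $s(h,k)<s(1,k)$ for $h\not\equiv1$. Hence $A_r(0)$ is a non-zero entire function of $\delta$, and its zeros are discrete. Parts (a) and (c) of Theorem~\ref{thm:signs} now follow from Theorem~\ref{thm:law}.

For (b), let $t_i=-\log x_i$ and $\nu=\nu_i$. After the substitution $y=(1+t)w$, $|w|\le\eta$, the integral $\cA_n(t)$ is holomorphic for $t$ in a small complex disc about $t_i$. On this disc $\Rea\Phi\le-\kappa w^2$ still holds, so the proof of \eqref{eq:laplace} shows that $\cA_n(t)\to A_r(\e^{-t})$ uniformly. The derivatives converge as well. Hence, for large $n$, $\cA_n^{(\nu)}$ has constant sign and is bounded away from $0$ on a fixed real interval about $t_i$.

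In this interval the points $t(m)$ are $\gg n^{-2}$ apart. By Proposition~\ref{prop:main}, every $\nu$th divided difference of $c(m)/\cM(m)$ with respect to $t(m)$ equals $\cA_n^{(\nu)}(t^*)/\nu!+O(n^{2\nu}\e^{-\kappa n})$ for some $t^*$ in the interval. So all these differences have the same sign. If there were $\nu+2$ values of alternating sign, the first $\nu+1$ and the last $\nu+1$ would give differences of opposite signs. Hence there are at most $\nu$ sign changes. If $\nu=1$ and $x_i<1$, then (a) gives opposite signs on the two sides of the window. \qed

\section{Forced zeros: proof of Theorem~\ref{thm:signs}(d)}\label{sec:zeros}
Suppose that $g$ vanishes on the class $r$. Letting first $n$ and then $m$ tend to infinity in Theorem~\ref{thm:law} gives $A_r(0)=0$. Put $m'=m-N$ and $t=t(m')$, so that $\lambda\asymp\sqrt{m'}$. In the range of (d), both $t$ and $\lambda$ are as large as we please. So it suffices to prove
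\begin{equation}\label{eq:degenerate}
c(m)=\cM(m')\big(A_r'(0)+O(\e^{-t}+\lambda^{-1/2})\big).
\end{equation}
We integrate over $|q|=\e^{-t/N}$.

\emph{The case $t\le4\log n$.} On a major arc $\Rea(N/z)\asymp\lambda$. Dedekind's transformation formula for the logarithm of the eta function \cite{Rad} gives
\[
\log G_k(\xi\e^{-z/N})=\frac{(k-1)Zn}{kz}+i\psi_\xi(0)-\frac{(k-1)z}{24N}+O(\e^{-\kappa\lambda}).
\]
Summing \eqref{eq:EM} over $j\ge n$ gives
\[
\log\frac P{G_k}(\xi\e^{-z/N})=-n\int_1^\infty\log W(\e^{-zu})\,du+i\psi_\xi(\e^{-z})-i\psi_\xi(0)+O(\e^{-t}/\lambda).
\]
Since $\int_0^\infty\log W(\e^{-zu})\,du=(k-1)Z/(kz)$, we obtain
\[
\cB_n(z)=\e^{-\delta(k-1)z/(24N)}A_r(\e^{-z})+O(\e^{-t}/\lambda+\e^{-\kappa\lambda}).
\]
Here $\lambda\gg n/\log n$, so $\e^z\cB_n(z)=A_r'(0)+O(\e^{-t}+1/\lambda)$. Now $q^{-m}=\e^zq^{-m'}$ on the major arcs, which therefore contribute $\cM(m')\cL_t[\e^z\cB_n]$. The minor arcs contribute $O(\cM(m')\e^{t-\kappa\lambda})$. So \eqref{eq:laplace} gives \eqref{eq:degenerate}.

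\emph{The case $t>4\log n$.} With $R(q)=\frac1{1-q}-\frac1{1-q^k}$ we have
\begin{equation}\label{eq:tail}
P^\delta=G_k^\delta\exp\Big(\delta\sum_{s\ge1}\frac{q^{Ns}}sR(q^s)\Big).
\end{equation}
On the circle, $R(q^s)\ll\lambda\le n$ and $|q^N|=\e^{-t}<n^{-4}$. Hence
\[
P^\delta=G_k^\delta-\frac{\delta q^NG_k^\delta}{1-q^k}+\frac{\delta q^NP^\delta}{1-q}+O\big(\e^{-2t}\lambda^2|P|^\delta\big).
\]
The first two terms have no coefficients in the class $r$. By the last claim of Proposition~\ref{prop:main}, the error contributes $O(n^{-2}\cM(m'))$ to $c(m)$. In the third term, $1/(1-q)$ is $1/(1-\xi)+O(1/\lambda+|y|/(1+t))$ on the major arcs and $O(\lambda)$ elsewhere. So
\[
\frac{c(m)}{\cM(m')}=\delta\sum_{\xi\in\Xi}\frac{\xi^{-r}\e^{i\delta\psi_\xi(0)}}{1-\xi}+O(\e^{-t}+\lambda^{-1/2}).
\]
Since $i\psi_\xi'(0)=\frac1{1-\xi}-\frac12$ and $A_r(0)=0$, the main term is $A_r'(0)$. \qed

\medskip
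The indices left out of (d) are explicit. For $m\le N$ we have $c(m)=0$, and \eqref{eq:tail} gives
\begin{equation}\label{eq:window}
c(m)=\delta\sum_{j\le m-N}g(j)\qquad(N<m\le2N,\ m\equiv r).
\end{equation}

\section{Large moduli: proofs of Theorem~\ref{thm:15} and Corollary~\ref{cor:primes}}\label{sec:15}
Let $k\ge15$. The function $\phi(v)=\log((1-\e^{-v})/v)$ is holomorphic in $|v|<2\pi$, and $F(z)=\log z-1+\int_0^1\phi(zu)\,du$. So $F$ is holomorphic near $iy_0$, and $F(iy)=f(y)+i(\frac\pi2-\frac y4)$ there. Hence $F'(iy_0)=-\frac14$ and $F''(iy_0)=-f''(y_0)>0$. Fix $\eta>0$ so small that $\Rea F''>0$ on the disc $|z-iy_0|\le2\eta$, and that this disc lies in $0<|z|<2\pi$.

\emph{The peak.} Write $\log(1-\e^{-jz/N})=\log(jz/N)+\phi(jz/N)$. Use Stirling's formula for the first term and the trapezoidal rule for the second. The endpoint corrections for $(q;q)_N$ and $(q^k;q^k)_n$ cancel, and on the part $\Rea z\ge0$ of the disc we get
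\begin{equation}\label{eq:sudler}
\log P(\e^{-z/N})=(k-1)nF(z)+\tfrac12\log k+O(1/n).
\end{equation}

\emph{The rest of the circle.} We claim that there are $\kappa,\eps>0$ such that, for $0\le t\le\eps$ and large $n$,
\begin{equation}\label{eq:rest}
\log|P(q)|\le\big((k-1)K-\kappa\big)n
\end{equation}
on $|q|=\e^{-t/N}$, outside the two arcs $q=\e^{-(t+iy)/N}$, $\big||y|-y_0\big|\le\eta$.

By \eqref{eq:shift} and Lemma~\ref{lem:approx}, it suffices to bound $\frac1l\Rea V_{\xi^l}(lz)$ on $\Rea z=\eps$, with a saving independent of $\eps$. For a $k$th root $\xi$ of order $d\ge2$, \eqref{eq:orderd} gives
\[
\Rea V_\xi\le\log d+(k/d-1)K<(k-1)K .
\]
The last inequality holds because $\frac{d\log d}{d-1}\le\frac{k\log k}{k-1}<kK$, as $\frac{\log15}{14}<0.194$. Also $\Rea V_1=(k-1)\Rea F\le(k-1)K$. This settles the cases $l\ge2$, and $l=1$ with $\xi\ne1$. For $\xi=1$ use Lemma~\ref{lem:H}, the continuity of $\e^F$ on $\Rea z\ge0$, and the fact that $F\to0$ at infinity.

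\emph{Oscillation.} Put $\mu=m/(2\delta D)$. For $\mu$ in a short interval $[\mu_0,\frac14]$, the equation $F'(z)=-\mu$ has an analytic solution $z(\mu)$ with $z(\frac14)=iy_0$. Since $z'(\frac14)<0$, we have $0\le\Rea z(\mu)\le\eps$. We take $\mu_0\ge\frac18$ so close to $\frac14$ that also $|z(\mu)-iy_0|\le\eta/2$ and $(k-1)\Rea F(z(\mu))\ge(k-1)K-\kappa/2$.

Integrate over the circle $t=\Rea z(\mu)$. By \eqref{eq:sudler}, \eqref{eq:rest} and Laplace's method at the two conjugate saddle points,
\[
c(m)=\cM^*\big(\cos\Theta(\mu)+o(1)\big),\qquad\Theta(\mu)=\delta(k-1)n\Ima\big(F(z)+\mu z\big)-\tfrac12\Arg F''(z),
\]
uniformly in $\mu$, where $z=z(\mu)$ and $\cM^*>0$. We have $\Theta'(\mu)=\delta(k-1)n\Ima z+O(1)\asymp n$. Along a fixed progression, $\Theta$ therefore moves in steps $O(1/n)$ through an interval of length $\asymp n$. This gives $\gg n$ sign changes. \qed

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
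Primes $k\ge17$ are excluded by Theorem~\ref{thm:15}. Let $k\le13$. As $\delta\to0$, $A_r(x)$ tends uniformly to the Ramanujan sum, which is $k-1$ for $r\equiv0$ and $-1$ otherwise. So small exponents are Borwein exponents, by Theorem~\ref{thm:law}. For $k=3$,
\[
A_r(x)=2\cos\Big(\frac{2\pi r}3+\chi(x)\Big),\qquad\chi(x)=\frac\delta3\arctan\frac{1-x}{\sqrt3(1+x)} .
\]
Here $\chi$ decreases from $\pi\delta/18$ to $0$, with $\chi'<0$. One of the three amplitudes has a zero, necessarily simple, exactly when $\chi\in\frac\pi6+\frac\pi3\Z$. Now apply Theorems~\ref{thm:law} and~\ref{thm:signs}.
\end{proof}

\section{The three conjectures: proof of Theorem~\ref{thm:conj}}\label{sec:conj}
For large $n$, the coefficients with $m<m_0$ are those of the infinite product. So in each case we need the signs of the amplitude and the signs of the infinite product. The second half then follows from \eqref{eq:sym}.

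\subsection{Conjecture~\ref{conj:IKS}}
Let $\xi^a=-\e^{-i\pi/k}$. For $0\le x\le1$ we have $-\frac\pi{2k}\le\Arg(1-\xi^ax)\le0$. Hence $|\psi_\xi(x)|\le(1-\frac{2a}k)\frac\pi{2k}$. For $r\equiv aj$ with $|j|\le(k-1)/2$,
\[
A_r(x)=2(-1)^j\cos\big(\pi j/k+\psi_\xi(x)\big),
\]
and the cosine is strictly positive. By Propositions~\ref{prop:dom}(b) and~\ref{prop:main}, the conjectured sign holds for $m_0\le m\le D/2$.

Put $Q=q^k$ and $b=k(k-1)/2+kj+a$. Two applications of the triple product identity show that the part of $(q^a,q^{k-a};q^k)_\infty$ in the class $aj$ is
\[
(-1)^jq^{kj(j-1)/2+aj}\,\frac{(Q^b,Q^{k^2-b},Q^{k^2};Q^{k^2})_\infty}{(Q;Q)_\infty}.
\]
Since $0<b<k^2$ and $k$ is odd, the factors of the numerator are distinct and cancel against the denominator. So the quotient has non-negative coefficients. \qed

\subsection{Conjecture~\ref{conj:4}}
Here $A_r(x)=2\cos\big(\frac{\pi r}2+\frac\delta2(\frac\pi4-\arctan x)\big)$. For $\delta<4$ the signs on $[0,1)$ are $+--+$. The only zeros are simple zeros at $x=1$, for odd $r$.

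Let $r$ be odd. For small real $v$ we have $\Arg(1-w\e^{-iv})=\Arg(1-w)-v/2$ when $w\in\{-1,\pm i\}$. Also $P(\pm i)>0$, with $\log P(\pm i)$ real. Hence
\[
P(\xi\e^{-iy/N})^\delta\,\e^{i\delta Dy/(2N)}=|P(\xi\e^{-iy/N})|^\delta\qquad(\xi=\pm i,\ |y|\le\eta).
\]
The integrals of the right side over $|y|\le\eta$ agree for the two roots, and $i^{-r}+(-i)^{-r}=0$. So $\cA_n(0)=0$.

By \S\ref{sec:major}, near $t=0$ the derivative $\cA_n'$ is close to the non-zero derivative of $A_r(\e^{-t})$. If $m\le\delta D/2-1$, then $t(m)\gg n^{-2}$, so $\cA_n(t(m))$ dominates the error $O(\e^{-\kappa n})$ in Proposition~\ref{prop:main}. If the central index $3\delta n^2$ is odd, its coefficient vanishes by \eqref{eq:sym}. With Theorem~\ref{thm:signs}, this proves the pattern for $m_0\le m\le\delta D/2$.

It remains to check the pattern for $G_4^\delta$. The triple product identity gives
\begin{align*}
G_4&=\frac{(q^{16};q^{16})_\infty}{(q^4;q^4)_\infty}\Big((q^2,q^{14};q^{16})_\infty(q^{12},q^{20};q^{32})_\infty-q\,(q^6,q^{10};q^{16})_\infty(q^4,q^{28};q^{32})_\infty\Big),\\
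G_4^2&=\frac{(q^2;q^4)_\infty}{(q^4;q^4)_\infty}\sum_{j\in\Z}\big(q^{4j^2}-q^{(2j+1)^2}\big).
\end{align*}
In the first line the numerator factors $1-q^{4j}$ cancel against the denominator. In both lines, a product of factors $1-q^{4j+2}$ has signs $+,-$ in the classes $0,2$. This gives the pattern for $\delta=1,2$. For $\delta=3$, Jacobi's identity gives, with $Q=q^4$,
\[
G_4^3=\chi_1-q\chi_3-q^6\chi_7+q^3\chi_5,\qquad\chi_b=\frac1{(Q;Q)_\infty^3}\sum_{j\in\Z}(16j+b)Q^{8j^2+bj}.
\]
By the Weyl--Kac formula \cite{Kac}, $\chi_b$ for $1\le b\le7$ is the graded dimension of an integrable $\widehat{\mathfrak{sl}}_2$-module of level $6$. So its coefficients are non-negative. \qed

\subsection{Conjecture~\ref{conj:7}}
The infinite product $G_7$ has the pattern $+--00+0$, with identically vanishing classes $3,4,6$ (\cite[Thm.~2.1 and its proof]{An}; see also \cite{Pa}).

\begin{lemma}\label{lem:amp7}
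Let $k=7$ and $\delta=1$. On $[0,1]$ we have $A_0>0$ and $A_1,A_2<0$. For $r=3,4,6$ we have $A_r(0)=0$ and $A_r(x)\le-\kappa x$. Finally $A_5'<0$ and $A_5(0)>0>A_5(1)$.
\end{lemma}
\begin{proof}
Put $\vartheta=\pi/14$, $\psi_h=\psi_{\zeta^h}$ and $c_j=\cot(\pi j/7)$. Then $\psi_1(0)=-5\vartheta$ and $\psi_2(0)=\psi_4(0)=-\vartheta$. Let $\sigma,\beta,\gamma$ denote $\psi_h(x)-\psi_h(0)$ for $h=1,2,4$. Thus
\[
\tfrac12A_r=\cos\big((4r+5)\vartheta-\sigma\big)+\cos\big((8r+1)\vartheta-\beta\big)+\cos\big((16r+1)\vartheta-\gamma\big).
\]
Expanding the logarithms gives, with $w=x+1/x\ge2$,
\[
\psi_h'(x)=\frac{\sum_{j=1}^6c_{hj}x^{j-1}}{2(1-x^7)}=\frac{x^2(1-x)\,N_h(w)}{2(1-x^7)},\qquad N_h=c_h(w^2+w-1)+c_{2h}(w+1)+c_{3h}.
\]
To three decimals,
\begin{gather*}
N_1=2.077w^2+2.874w-1.051,\qquad N_2=0.797w^2+0.569w-3.102,\\
N_4=-0.228w^2+1.848w+1.507 .
\end{gather*}
Both $N_1$ and $N_2$ are positive for $w\ge2$. The quadratic $N_2'N_1-N_2N_1'$ has positive coefficients, and $N_4'N_1-N_4N_1'$ has negative coefficients.

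So $\sigma\asymp x$ increases from $0$ to $5\vartheta$. As functions of $\sigma$, $\beta$ is increasing and concave, $\gamma$ is convex, and both run from $0$ to $\vartheta$. Their initial slopes are $c_2/c_1<0.385$ and $-c_3/c_1>-0.11$. Hence
\[
\sigma/5\le\beta\le\min(0.385\sigma,\vartheta),\qquad-0.11\sigma\le\gamma\le\sigma/5 .
\]
It follows that $A_0>0$ term by term, and that
\begin{align*}
\tfrac12A_1&\le\cos4\vartheta+\cos8\vartheta-\cos(3\vartheta+0.124)<0,\\
\tfrac12A_2&\le\cos8\vartheta+\cos17\vartheta+\cos4\vartheta<0,\\
\tfrac12A_3&=\cos(3\vartheta+\beta)-\cos(3\vartheta-\sigma)-\sin\gamma\le-\beta\sin3\vartheta+0.11\sigma\le-0.01\sigma,\\
\tfrac12A_4&=-\sin\sigma+\cos(5\vartheta-\beta)-\cos(5\vartheta+\gamma)\le-0.8\sigma+0.585\sigma,\\
\tfrac12A_6&=\cos(\vartheta-\sigma)-\cos(\vartheta+\gamma)-\sin\beta\le1.2\,\sigma\max(\vartheta-0.4\sigma,0)-0.99\beta .
\end{align*}
For $A_6$ there are two cases. If $x\le\frac15$, then $\beta/\sigma\ge N_2(5)/N_1(5)>0.3$, and $1.2\vartheta<0.27$. If $x\ge\frac15$, then $\sigma\ge0.2$, because $\psi_1'>1$ on $[0,\frac15]$; so $1.2(\vartheta-0.4\sigma)<0.174$, while $\beta\ge0.2\sigma$. In both cases $\frac12A_6\le-0.02\sigma$.

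Finally $\frac12A_5=\cos(3\vartheta+\sigma)-\cos(\vartheta+\beta)+\cos(3\vartheta+\gamma)$. Its derivative in $\sigma$ is at most $-\sin3\vartheta+0.385\sin2\vartheta+0.11<0$. The end values are $A_5(0)=1.177\ldots$ and $A_5(1)=-1$.
\end{proof}

\begin{lemma}\label{lem:partial}
For $G_7$ we have $\sum_{j\le m}g(j)\le0$ whenever $m\equiv3,4,6\pmod7$.
\end{lemma}
\begin{proof}
By the pattern of $G_7$ it suffices to treat $m\equiv6$. Put $d(J)=-\sum_{j=0}^6g(7J+j)$. The pentagonal number theorem gives
\[
\sum_Jd(J)Q^J=\frac1{(Q;Q)_\infty}\sum_{j\in\Z}(-1)^{j+1}Q^{\lfloor j(3j-1)/14\rfloor}.
\]
The values $d(0),\dots,d(44)$ are
\begin{gather*}
0,0,1,-1,0,1,1,0,1,0,2,2,3,2,5,3,7,7,11,10,17,16,24,25,34,37,53,54,73,82,\\
105,115,150,164,208,235,289,327,404,452,552,629,755,855,1028 .
\end{gather*}
Their partial sums are non-negative. We show that $d(J)>0$ for $J\ge45$.

Put $X_m=\frac\pi7\sqrt{4m-1}$ and $\ell_0=\lceil\sqrt{4\pi m}/7\rceil$. The case $p=7$, $\delta=1$ of \cite[Thm.~3]{SZ} (compare \cite{Pa}) gives
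\[
g(m)=\frac{2\pi}{\sqrt{4m-1}}\sum_{\ell=1}^{\ell_0}\frac{a_\ell(m)}{7\ell}\,I_1\Big(\frac{X_m}\ell\Big)+E,\qquad|E|<45,
\]
where $a_1(m)=A_m(0)$ and $|a_\ell(m)|\le6\ell$. So the term $\ell=1$ is $A_m(0)B(m)$, where $B(m)=2(\pi/7)^2I_1(X_m)/X_m$. This is a convex function of $m$, with $B'(m)=4(\pi/7)^4I_2(X_m)/X_m^2$.

By Poisson's integral, $\sqrt{2\pi x}\,\e^{-x}I_\nu(x)$ increases to $1$ for $\nu=1,2$. For $\nu=2$ it exceeds $0.88$ at $x=15.9$. Let $X=X_{7J}>15.9$. For $7J\le m\le7J+5$ we have $X\le X_m\le X+0.13$. Bounding the term $\ell=2$ directly, and each term $\ell\ge3$ through $I_1(X_m/3)$, we get
\[
|g(m)-A_m(0)B(m)|\le\Delta:=0.73\,\e^{X/2}X^{-3/2}+\e^{X/3}X^{-1/2}+45 .
\]
The non-zero amplitudes are $A_0(0)=4.767\ldots$, $A_1(0)=-3.299\ldots$, $A_2(0)=-2.645\ldots$ and $A_5(0)=1.177\ldots$, with sum $0$. Since $I_3<I_2$, we have $B'(7J+5)\le\e^{0.13}B'(7J)$. By convexity,
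\[
d(J)\ge8.59\,B'(7J)-5.89\,B'(7J+5)-4\Delta\ge0.107\,\e^XX^{-5/2}-4\Delta .
\]
At $X=15.9$ the first term exceeds $850$, and $4\Delta<520$. The ratio of $\Delta$ to the first term decreases for $X\ge15.9$. Hence $d(J)>0$.
\end{proof}

By Lemma~\ref{lem:amp7} and Theorem~\ref{thm:signs}, in the first half the classes $0,1,2$ have the signs $+,-,-$. The class $5$ changes sign exactly once, from $+$ to $-$, at $m\sim-7V'(-\log x_*)n^2$. The classes $3,4,6$ are negative for $m\ge N+m_0$, by parts (a) and (d). Below that they are non-positive, by \eqref{eq:window} and Lemma~\ref{lem:partial}. The symmetry \eqref{eq:sym} exchanges the classes $r$ and $-r$. In particular, the class $5$ stays non-positive in the second half, where it mirrors the class $2$. This proves Conjecture~\ref{conj:7} for large $n$. \qed

\section{Computations}\label{sec:comp}
The proofs use only the following numerical inputs, each of which can be checked with a calculator.
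\begin{enumerate}[leftmargin=2em]
\item \emph{The threshold.} We use $0.1986<K<0.1987$ from \cite{Su,Wr}, and the values $L(0.5)=0.7375\ldots$, $L(0.6)=0.6514\ldots$ and $\int_0^{\e^{-1/2}}\rho^{-1}\arcsin\rho\,d\rho=0.620\ldots$. These three are sums of rapidly convergent positive series.
\item \emph{Modulus $7$.} We use trigonometric values at multiples of $\pi/14$, the evaluations at $X=15.9$, and the $45$ integers $d(J)$. The integers follow from Euler's pentagonal recurrence.
\end{enumerate}
The decimal values of $x_*$ and $\lim\alpha(n)$ in Theorem~\ref{thm:conj} are given for comparison with \cite{WK} and are not used in any proof.

\end{document}
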